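# Ground state decay and intrinsic ultracontractivity of Feynman–Kac semigroups beyond the direct jump property

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study Feynman–Kac semigroups of symmetric Lévy processes in confining potentials, without assuming that one large jump dominates two. For heavy and exponential tails we determine the exact time at which ground state domination sets in, and obtain two-sided ground state estimates under a convolution condition weighted by the potential. For light tails, including jumps of finite range, we characterize intrinsic ultracontractivity and its asymptotic version by an integral test and a growth condition. We also find the logarithmic asymptotics of the ground state in this case. Among isotropic unimodal processes with stable-like small jumps, the two classes cover every logarithmico-exponential tail.

## 1. Introduction

A Lévy process started far out in a confining potential $V$ survives mainly by returning quickly to the region where $V$ is small. Depending on its Lévy density $\nu$, it returns in a few long jumps or in many short ones. In this paper we determine, in both situations, how fast the ground state $\varphi_0$ decays and when the Feynman–Kac semigroup $\{T_t\}$ is intrinsically ultracontractive.

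Intrinsic ultracontractivity (IUC) goes back to Davies and Simon [DS]. Following work of Kulczycki and Siudeja [KuS], Kaleta and Lőrinczi [KL] treated processes with the *direct jump property* (DJP), which says that $\nu*\nu\le C\nu$ for large jumps. For regular potentials they proved that $\varphi_0\asymp\nu/V$, and that the time $t_*$ after which $T_t\mathbf 1\le C_t\varphi_0$ satisfies
$$L/2\le t_*\le 4L,\qquad L=\limsup_{|x|\to\infty}\frac{|\log\nu(x)|}{V(x)} .$$
This characterizes IUC and its asymptotic version (AIUC). The later theory of hypercontractivity, heat kernels and $L^1$-smoothing in [KKL, KS, BK] also assumes the DJP.

The DJP fails for $\nu\asymp e^{-|x|}$, for the variance gamma process, and for superexponential tails. The closest results without it are those of Chen and Wang [CW1, CW2]. They give sufficient conditions for IUC, also for inhomogeneous processes, and these settle the case of power potentials. For $\nu\asymp e^{-|x|^\beta}$ with $1<\beta\le\infty$ and $V\asymp|x|\log^\theta|x|$, they obtain IUC when $\theta>2$. Ground state bounds for Lévy-type processes with singular jump measures, in general non-matching, appear in [KRS]. For Brownian motion in a radial potential there is the integral test of Alziary and Takáč [AT].

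Our results are the following.

1. We prove that $t_*=L$, under a condition strictly weaker than the DJP (Theorem 2.3).
2. For light tails we give necessary and sufficient conditions for IUC and AIUC (Theorem 2.4). The decisive one is $\int^\infty\kappa'(g(r))\,dr<\infty$, where $g$ is the profile of $V$ and $\kappa$ is the inverse of the Laplace exponent. In the example above, IUC holds if and only if $\theta>1-1/\beta$.
3. We extend the eigenfunction estimates of [KL] beyond the DJP (Theorem 2.1). For light tails we show that $-\log\varphi_0(x)\sim|x|\kappa(V(x))$ (Theorem 2.2).

In [KL], domination follows from estimating $T_t\mathbf 1$ and $\varphi_0$ separately, each up to a constant factor. Such estimates are not available here. Instead we bound exponential moments of the time which the ground state transformed process needs to cross a shell. This tolerates multiplicative errors as large as $\exp(V^{1-\varepsilon})$.

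Several ingredients are borrowed. Shell decompositions are used in [KuS, KL]. The link between uniform ergodicity and coming down from infinity is known for one-dimensional diffusions [C+]. Exponential martingales were applied to eigenfunction decay in [CMS], and the inverse Laplace exponent governs resolvent decay in [KSS]. We also use the boundary Harnack inequality of [BKK] and Cramér's change of measure.

Section 2 states the assumptions and results, Section 3 contains the proofs, and Section 4 discusses examples.

## 2. Assumptions and main results

### 2.1. Two classes of Lévy processes

Let $X$ be a symmetric Lévy process in $\mathbf R^d$ with characteristic exponent
$$\psi(\xi)=A\xi\cdot\xi+\int(1-\cos\xi\cdot z)\,\nu(z)\,dz$$
and transition densities $p_t$. We write $\tau_D$ for the exit time from $D$. The positive constants $c,C$ may change from line to line.

The first assumption consists of Assumptions 2.1–2.3 of [KL] with the DJP removed.

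**Assumption 2.1.**

1. We have $\nu>0$, and $\nu(x)\le C\nu(y)$ for $1/2\le|y|\le|x|$. For each $r\in(0,1/2]$, $\nu(x)\asymp\nu(y)$ when $r\le|y|\le|x|\le|y|+1$.
2. For some $t_b>0$, $0<p_{t_b}\le C$.
3. For $0<r_1<r_2<R\le1$, the Green function $G_{B(0,R)}(x,y)$ is bounded on $\{|x|<r_1,\ |y|\ge r_2\}$.

Under this assumption, put $N(x)=c\inf\{\nu(y):1/2\le|y|\le|x|\vee1/2\}$, with $c$ so small that $N\le e^{-1}$ and $\int N\le e^{-1}$. Then $N$ is radial and nonincreasing, and $N\asymp\nu$ on $\{|x|\ge1/2\}$. Define
$$h(x)=-\log N(x),\qquad H(x)=-\log\int_{|y|>|x|}N(y)\,dy .$$
We also regard radial functions as functions of the radius. Note that $h(r+1)\le h(r)+C$ and $1\le H\le h+C$.

**Assumption 2.2 (heavy tails).** For some $k\ge0$, $\;N*N\le CH^kN$.

The DJP is the case $k=0$. The second class is defined independently of Assumptions 2.1–2.2.

**Assumption 2.3 (light tails).**

1. There is a nonincreasing $f\ge0$ with $f(|z|)\le\nu(z)\le Cf(|z|)$, and $p_t\le Ct^{-C}$ for $t\le1$.
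2. Let $a_0$ be the least eigenvalue of $A$. For some $s_0\in(0,\infty]$, the function
$$\Phi(s)=a_0s^2+\int(\cosh(sz_1)-1)f(|z|)\,dz$$
is a bijection of $[0,s_0)$ onto $[0,\infty)$.
3. The inverse $\kappa=\Phi^{-1}$ satisfies $\kappa'(\lambda)\le C\kappa'(2\lambda)$ for $\lambda\ge1$. Moreover, $\lambda^{1+\varepsilon}\kappa'(\lambda)\to\infty$ as $\lambda\to\infty$, for every $\varepsilon>0$.

Here $f$ may have bounded support or vanish identically.

Throughout, $V$ is an $X$-Kato class potential in the sense of [KL], meaning that $V_-$ is in the Kato class and $V_+$ is in the local Kato class. We always assume that $V(x)\to\infty$ as $|x|\to\infty$. For light tails we need more.

**Assumption 2.4.** The potential is locally bounded and $V(x)\asymp g(|x|)$ for large $|x|$, where $g\ge1$ is nondecreasing and $g(2r)\le Cg(r)$.

Put $e_V(t)=\exp(-\int_0^tV(X_s)ds)$ and $T_tu(x)=\mathbf E^x[e_V(t)u(X_t)]$. We use the following standard facts, recorded in [KL, Section 2.1], which do not depend on the DJP. The operators $T_t$ are compact on $L^2$, and $\|T_t\mathbf 1\|_\infty\le Ce^{Ct}$. Their eigenvalues are $e^{-\lambda_nt}$ with $\lambda_0<\lambda_1\le\cdots$. The eigenfunctions $\varphi_n$ are bounded and continuous, and $\varphi_0>0$.

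### 2.2. Eigenfunction estimates

For large $|x|$ and $R$ let
$$m(x)=m^V(x)=\mathbf E^x\int_0^{\tau_{B(x,1)}}e_V(t)\,dt,\qquad \Gamma(R)=\sup_{x\in\mathbf R^d}\frac1{N(x)}\int_{|y|>R}N(x-y)m(y)N(y)\,dy .$$
Then $m(x)\to0$ at infinity, and $m\asymp1/V$ under Assumption 2.4.

**Theorem 2.1 (Two-sided estimates).** *Let Assumption 2.1 hold.*

1. *If $\Gamma(R)\to0$ as $R\to\infty$, then $\varphi_0\asymp m\nu$ outside a ball, and $|\varphi_n|\le C_n\varphi_0$ for every $n$.*
2. *If $\varphi_0\le Cm\nu$ outside a ball, then $\Gamma(R)<\infty$ for large $R$.*

The DJP implies $\Gamma(R)\to0$, so this contains [KL, Theorems 2.3–2.4]. In Example 4.1 the two conditions on $\Gamma$ coincide.

**Theorem 2.2 (Decay for light tails).** *Let Assumptions 2.3–2.4 hold. Then $-\log\varphi_0(x)\asymp|x|\kappa(V(x))$ for large $|x|$. If $f\not\equiv0$, then*
$$\lim_{|x|\to\infty}\frac{-\log\varphi_0(x)}{|x|\,\kappa(V(x))}=1 .$$

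### 2.3. Intrinsic ultracontractivity and ground state domination

Let $\widetilde T_tu=e^{\lambda_0t}\varphi_0^{-1}T_t(\varphi_0u)$. The semigroup is IUC if $\widetilde T_t:L^2(\varphi_0^2dx)\to L^\infty$ is bounded for all $t>0$. It is AIUC if this holds for some $t>0$. Define
$$t_*=\inf\{t>0:\ T_t\mathbf 1/\varphi_0\text{ is bounded}\}\in[0,\infty].$$
As in [KL, Theorem 2.5], AIUC is equivalent to $t_*<\infty$. If every $p_t$ is bounded, IUC is equivalent to $t_*=0$. We recall the argument in Section 3.1.

**Theorem 2.3 (Critical time).** *Let Assumptions 2.1–2.2 hold. For every $\varepsilon>0$,*
$$\limsup_{|x|\to\infty}\frac{|\log\nu(x)|}{\sup_{B(x,\varepsilon)}V}\ \le\ t_*\ \le\ \limsup_{|x|\to\infty}\frac{|\log\nu(x)|}{V(x)} .$$

The two bounds agree if $V$ is radial and nondecreasing, or if $\sup_{B(x,\varepsilon)}V\sim V(x)$. Thus [KL, Theorems 2.6–2.7] hold for a larger class of processes, with the constants $1/2$ and $4$ both replaced by $1$. We make no claim about $t=t_*$.

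**Theorem 2.4 (Integral test).** *Let Assumptions 2.3–2.4 hold, and put*
$$I=\int_1^\infty\kappa'(g(r))\,dr,\qquad \ell=\limsup_{r\to\infty}\frac{r\,\kappa(g(r))}{g(r)} .$$

1. *The semigroup is AIUC if and only if $I<\infty$ and $\ell<\infty$.*
2. *It is IUC if and only if $I<\infty$ and $\ell=0$.*
3. *If $s_0=\infty$ and $g(r)/r$ is eventually monotone, then*
$$\mathrm{IUC}\iff\mathrm{AIUC}\iff I<\infty .$$

Informally, $1/\kappa'(g(r))$ is the speed at which surviving paths move inwards at distance $r$, and $I$ is their travel time from infinity.

## 3. Proofs

### 3.1. Preliminary results

Suppose that $V\ge\theta+\mu$ on $B(x,1)$, with $\theta\ge0$ and $\mu>0$. The identity $e^{\theta t}=1+\theta\int_0^te^{\theta(t-s)}ds$ and the Markov property give
$$m^V(x)\le m^{V-\theta}(x)\le(1+\theta/\mu)\,m^V(x).\tag{3.1}$$
In particular, none of our statements is affected by adding a constant to $V$. From now on we take $\lambda_0=0$ and write $\varphi=\varphi_0$.

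Let $\sigma(r)=\inf\{t\ge0:|X_t|\le r\}$, and fix $R_0\geq 1$ with $V\ge1$ on $\{|x|>R_0\}$. Quantities evaluated at an infinite stopping time are set to zero. The martingale $M_t=e_V(t)\varphi(X_t)$ is at most $\|\varphi\|_\infty e^{-t}$ for $t\le\sigma(R_0)$. Hence $d\mathbf Q^x=\varphi(x)^{-1}M_{\sigma(R_0)}d\mathbf P^x$ defines a probability measure under which $\sigma(R_0)<\infty$. For stopping times $\sigma\le\sigma(R_0)$ and $\mathcal F_\sigma$-measurable $F\ge0$,
$$\mathbf Q^x[F]=\varphi(x)^{-1}\,\mathbf E^x[F\,e_V(\sigma)\varphi(X_\sigma)].\tag{3.2}$$
The family $\mathbf Q^x$ inherits the strong Markov property at such times.

Let $U_\mu u(x)=\mathbf E^x\int_0^\infty e^{-\mu t}u(X_t)dt$ and $W_\mu=(\mu-V)_+$. The function $W_\mu$ is integrable and has compact support.

**Lemma 3.1.** *For every $\mu>0$ and every stopping time $\sigma$,*
$$\mathbf E^x[e^{-\mu\sigma}\varphi(X_\sigma)]\le U_\mu(W_\mu\varphi)(x).$$

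*Proof.* Write $W=W_\mu$. Multiply the identity $1=e_W(t)+\int_0^tW(X_s)e_W(s)ds$ by $M_t$ and take expectations:
$$\varphi(x)=\mathbf E^x[e_{V+W}(t)\varphi(X_t)]+\int_0^t\mathbf E^x[e_{V+W}(s)(W\varphi)(X_s)]\,ds .$$
Since $V+W\ge\mu$, letting $t\to\infty$ gives $\varphi\le U_\mu(W\varphi)$. Now apply the strong Markov property at $\sigma$. ∎

In particular $\varphi\in L^1$, and we can check the equivalences stated in Section 2.3. If $\widetilde T_t:L^2\to L^\infty$ is bounded, then by duality so is $\widetilde T_{2t}:L^1(\varphi^2dx)\to L^\infty$. Applying this to $1/\varphi$ gives $T_{2t}\mathbf 1\le C\varphi$. Conversely, if $p_t$ is bounded and $T_t\mathbf 1\le C\varphi$, then
$$|T_{2t}(u\varphi)|\le\|T_t\|_{2\to\infty}\|u\varphi\|_2\,T_t\mathbf 1\le C\|u\varphi\|_2\,\varphi .$$

A symmetric Lévy process stays in a ball around its starting point up to any given time with positive probability. Therefore
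$$T_t\mathbf 1(x)\ge c(t,\varepsilon)\exp\Big(-t\sup_{B(x,\varepsilon)}V\Big).\tag{3.3}$$

Both sufficiency proofs rest on the following criterion.

**Proposition 3.2.** *Let $R_0\le r_1<r_2<\cdots\to\infty$ and $0<\theta_1\le\theta_2\le\cdots$, with $\theta_n/n\to\infty$. Put $\sigma_n=\sigma(r_n)$. Suppose that $a_n,b_n\ge0$, that $\sum a_n<\infty$, and that for $r_n<|x|\le r_{n+1}$,*
$$\mathbf Q^x[e^{\theta_n\sigma_n}]\le e^{\theta_na_n},\qquad \mathbf E^x\int_0^{\sigma_n}e_{V-\theta_n}(s)\,ds\le e^{\theta_nb_n}\varphi(x).\tag{3.4}$$
*Then $t_*\le\limsup b_n$.*

*Proof.* For $j>n$ and $r_j<|x|\le r_{j+1}$, Jensen's inequality gives $\mathbf Q^x[e^{\theta_n\sigma_j}]\le e^{\theta_na_j}$. By the strong Markov property at $\sigma_j$ and induction on $j\ge n$,
$$\mathbf Q^x[e^{\theta_n\sigma_{n+1}}]\le e^{\theta_n(a_{n+1}+\cdots+a_j)},\qquad|x|\le r_{j+1}.$$
Put $\alpha_n=\sum_{j>n}a_j$. By (3.2), for all $x$,
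$$\mathbf E^x[e_{V-\theta_n}(\sigma_{n+1})\varphi(X_{\sigma_{n+1}})]\le e^{\theta_n\alpha_n}\varphi(x).$$

Fix $t>t'>\limsup b_n$. Use $1\le e^{\theta_n(s-t')}$ for $s\ge t'$, the strong Markov property at $\sigma_{n+1}$, and the second bound in (3.4). This gives
$$\int_{t'}^t\mathbf E^x[e_V(s);\sigma_{n+1}\le s<\sigma_n]\,ds\le e^{-\theta_nt'}\,\mathbf E^x\int_{\sigma_{n+1}}^{\sigma_n}e_{V-\theta_n}(s)\,ds\le e^{-\theta_n(t'-b_n-\alpha_n)}\varphi(x).$$
The coefficients on the right are summable in $n$. Since $\varphi$ is bounded below on compact sets, we also have, for $s\le t$,
$$\mathbf E^x[e_V(s);\sigma_1\le s]\le C\,\mathbf E^x[e_V(\sigma_1)]\le C\varphi(x).$$
These events cover all cases, because $\sigma_n=0$ for large $n$. Thus $\int_{t'}^tT_s\mathbf 1\,ds\le C\varphi$. Finally, $T_t\mathbf 1=T_sT_{t-s}\mathbf 1\le CT_s\mathbf 1$ for $s\le t$. ∎

### 3.2. Jump estimates for heavy tails

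We quote [KL, Corollary 3.1], which is derived from [BKK] and does not assume the DJP.

**Lemma 3.3.** *Let Assumption 2.1 hold. Let $B=B(x,1)$, and let $q$ be in the local Kato class with $q\ge0$ on $B$. If $F\ge0$ satisfies $F(z)=\mathbf E^z[e_q(\tau_B)F(X_{\tau_B})]$ for $z\in B$, then*
$$F(x)\asymp m^q(x)\int_{|z-x|>3/4}N(x-z)F(z)\,dz,$$
*with constants depending only on $X$.*

In particular, for $|x|>R_0+2$,
$$\varphi(x)\asymp m(x)\Psi(x),\qquad\text{where }\ \Psi(x):=\int_{|z-x|>3/4}N(x-z)\varphi(z)\,dz\ge cN(x).\tag{3.5}$$

**Lemma 3.4.** *Let Assumptions 2.1–2.2 hold, and put $\eta=1/(2k+1)$. Then $h(2r)\le Ch(r)$, and for all large $\mu$,*
$$U_\mu N\le N^{1-\mu^{-\eta}} .$$

*Proof. Step 1: doubling.* We have $cN(r)^2\le N*N(2r)$. Hence $h(2r)\le2h(r)+k\log h(2r)+C$, which proves the first claim.

Next, $e^{H/2}N$ is bounded, and $\int_{|x|>r}e^{H/2}N=2e^{-H(r)/2}$. Two vectors of length greater than $r$ in the cone $\{y_1\ge\frac34|y|\}$ have a sum of length greater than $3r/2$. Therefore
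$$ce^{-2H(r)}\le\int_{|x|>3r/2}N*N\le C\int_{|x|>3r/2}e^{H/2}N\le Ce^{-H(3r/2)/2}.$$
So $H$ is doubling too, and $H(y+z)\le D(H(y)+H(z))$ for some $D\ge1$.

*Step 2: convolution powers.* Write $N^{*n}(x)$ as an integral over $z_1+\dots+z_n=x$. Let $S_n(\Lambda)$ be the part of this integral where $\sum H(z_i)\le\Lambda$.

For $n=2j$, put $w_i=z_{2i-1}+z_{2i}$. Then $\sum H(w_i)\le D\Lambda$, so $\prod H(w_i)\le(D\Lambda/j)^j$. Integrating with the $w_i$ fixed and using Assumption 2.2, we get
$$S_{2j}(\Lambda)\le\big(C(D\Lambda/j)^k\big)^j\,S_j(D\Lambda).$$
For $n=2^l$ and $\Lambda\ge n$, iteration yields
$$S_n(\Lambda)\le N(x)\prod_{i=1}^l\Big(C\big((2D)^i\Lambda/n\big)^k\Big)^{n2^{-i}}\le C^n(\Lambda/n)^{kn}N(x).$$
The rest of the integral is at most $e^{-\Lambda/2}(e^{H/2}N)^{*n}(x)\le C^ne^{-\Lambda/2}$. Choosing $\Lambda=n+2h(x)$ gives $N^{*n}\le C^n(1+h/n)^{kn}N$ for $n=2^l$.

Since $N\le CN*N$, a general $n$ may be rounded up to a power of two. Hence, for all $n\ge1$ and $\varepsilon\in(0,1]$,
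$$N^{*n}\le C^n(1+h/n)^{2kn}N\le(C\varepsilon^{-2k})^nN^{1-\varepsilon}.\tag{3.6}$$

*Step 3: the resolvent.* Split $X$ into its jumps larger than $1$ and an independent process $Y$. Since $Y$ has bounded jumps and $N(x+y)\le Ce^{C|y|}N(x)$, we have $\mathbf E N(x+Y_t)\le Ce^{Ct}N(x)$. Expanding the compound Poisson part gives
$$\mathbf E^xN(X_t)\le Ce^{Ct}\sum_{n\ge0}\frac{(Ct)^n}{n!}N^{*(n+1)}(x).$$
Thus $U_\mu N\le\sum_{n\ge1}(C/\mu)^nN^{*n}$ for large $\mu$. Apply (3.6) with $\varepsilon=\mu^{-\eta}$, for which $\varepsilon^{-2k}/\mu=\mu^{-\eta}\to0$. ∎

### 3.3. Path estimates for light tails

In this subsection Assumptions 2.3–2.4 hold. For large $r$ we write
$$\lambda=g(r),\qquad\gamma=\lambda\kappa'(\lambda),$$
and $o(\cdot)$ refers to $r\to\infty$. Concavity of $\kappa$ and Assumption 2.3(3) give, for fixed $0<b<b'$,
$$\kappa(b'\lambda)-\kappa(b\lambda)\asymp\gamma.\tag{3.7}$$

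Put $\omega=\log r$ if $f\not\equiv0$, and $\omega=\sqrt\lambda+\log r$ otherwise. In both cases $\lambda\le r^C$. In the first case $\kappa(\lambda)\le C\log\lambda$ and $\gamma\ge\lambda^{-o(1)}$. In the second, $\kappa(\lambda)\asymp\gamma\asymp\sqrt\lambda$. Hence
$$\log\lambda+\kappa(b\lambda)\le C\omega,\qquad\omega=o(r^\varepsilon\gamma)\ \text{ for every }\varepsilon>0.\tag{3.8}$$
In particular, powers of $r$ and of $\lambda$ are $e^{o(r\gamma)}$.

Since $\Phi(s)\ge cs^2$, there is $C_0$ such that $\log\mathbf E^0e^{\xi\cdot X_1}\le C_0\Phi(|\xi|)$. Fix $b>0$. By (3.7)–(3.8), the unit vectors $v$ with $\kappa(2b\lambda)\,v\cdot z\ge\kappa(b\lambda)|z|$ form a cap of measure at least $cr^{-d}$. Thus
$$e^{\kappa(b\lambda)|z|}\le Cr^d\int_{S^{d-1}}e^{\kappa(2b\lambda)v\cdot z}dv .$$
Optional stopping of the exponential martingales, and integration against $\nu$, now give
$$\mathbf E^0\big[e^{\kappa(b\lambda)|X_\sigma|-2C_0b\lambda\sigma}\big]\le Cr^d,\qquad\int_{|z|>1}e^{\kappa(b\lambda)|z|}\nu(z)\,dz\le Cr^d\lambda\tag{3.9}$$
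for every stopping time $\sigma$.

Fix $K$ such that $V\le K\lambda$ on $B(0,6r)$ for all large $r$. Put
$$s=\kappa(K\lambda),\qquad s'=\kappa(2K\lambda).$$

**Lemma 3.5.** *Uniformly in $|x|\le r$ and $y\in\mathbf R^d$,*
$$\varphi(x)\ge e^{-sr-o(r\gamma)},\qquad\varphi(y)\le e^{s|x-y|+o(r\gamma)}\varphi(x).$$

*Proof. Step 1: short distances.* We claim that for some $\rho\in(0,1]$,
$$\varphi(z)\ge e^{-C\omega}\int_{B(z,3\rho)}\varphi,\qquad|z|\le5r .$$
We use $\varphi=T_t\varphi$.

If $f\not\equiv0$, choose $\rho$ with $f(4\rho)>0$ and take $t=1/\lambda$. Split off the compound Poisson process with jump density $f(4\rho)\mathbf 1_{B(0,4\rho)}$. With probability at least $c/\lambda$, it jumps exactly once by time $t$ while the remaining process stays in $B(0,\rho)$. The jump is uniform on $B(0,4\rho)$, so the claim follows.

If $f\equiv0$, then $X$ is a nondegenerate Brownian motion. Take $\rho=1$ and $t=\lambda^{-1/2}$. The density at time $t$ of the process started at $z$ and killed outside $B(z,4)$ is at least $e^{-C/t}$ on $B(z,3)$. The claim follows again.

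Let $\bar\varphi(y)=\int_{B(y,\rho)}\varphi$. Chaining the claim in steps of length at most $\rho$ and using (3.8), we obtain
$$\bar\varphi(y)\le e^{C\omega r^{2/3}}\varphi(z)=e^{o(r\gamma)}\varphi(z),\qquad|y|\le4r,\ \ |z-y|\le r^{2/3}.\tag{3.10}$$

*Step 2: long distances.* Let $|x|\le r$, $|y|\le4r$ and $y\ne x$. Put $v=(y-x)/|y-x|$ and $T=|y-x|/\Phi'(s)$. Write $X=x+X'+X''$, where $X'$ is isotropic with characteristics $(a_0\mathrm{Id},f)$, and $X''$ is independent and symmetric with finite variance. Change the measure by the density $\exp(sv\cdot X'_T-K\lambda T)$, noting that $\Phi(s)=K\lambda$.

Under the new measure $\widehat{\mathbf P}$, the processes $X'_t-t\Phi'(s)v$ and $X''_t$ are martingales on $[0,T]$. The inequality $(z_1^2-z_j^2)(\cosh sz_1-\cosh sz_j)\ge0$ and symmetry give
$$\int|z|^2\cosh(sz_1)f(|z|)\,dz\le d\int z_1^2\cosh(sz_1)f(|z|)\,dz.$$
So both martingales have second moment at most $CT\Phi''(s)$ at time $T$. Since $\Phi''$ is nondecreasing,
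$$\Phi''(s)\le\frac{\Phi'(s')}{s'-s}\le\frac{C\Phi'(s)}{\gamma}.$$
The second moments are therefore $O(r/\gamma)=o(r^{4/3})$.

By Doob's inequality, the event $\mathcal A$ that both martingales stay in $B(0,r^{2/3}/2)$ up to time $T$ has $\widehat{\mathbf P}(\mathcal A)\ge1/2$. On $\mathcal A$ the path stays in $B(0,5r)$ and ends within $r^{2/3}$ of $y$. By (3.8) and (3.10),
$$\varphi(x)\ge e^{-K\lambda T}\mathbf E^x[\varphi(X_T);\mathcal A]=\widehat{\mathbf E}\big[e^{-sv\cdot X'_T}\varphi(X_T);\mathcal A\big]\ge e^{-s|x-y|-o(r\gamma)}\bar\varphi(y).\tag{3.11}$$
For $y=x$ this bound is contained in (3.10). Taking $y=0$ proves the first assertion. As $\varphi$ is bounded, the second assertion follows for $|y|>2r$.

*Step 3: removing the average.* We use a standard heat kernel bound, cf. [KnS]. Tilt the law of $X_t$ by $e^{\xi\cdot z}$. Because $\cosh\ge1$, the modulus of the new characteristic function is at most $e^{-t\psi}$. Fourier inversion with $\xi=sz/|z|$ and $t=1/\lambda$ gives
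$$p_{1/\lambda}(z)\le p_{1/\lambda}(0)\,e^{C_0K-s|z|}\le C\lambda^Ce^{-s|z|}.$$
Since $V$ is bounded below, $\varphi(y)\le C\lambda^C\int e^{-s|z-y|}\varphi(z)dz$.

Let $|y|\le2r$. The region $|z|\ge4r$ contributes at most $Ce^{-sr}\le e^{o(r\gamma)}\varphi(x)$ to this integral. Cover $B(0,4r)$ by $O(r^d)$ balls $B(y_i,\rho)$ with $|y_i|\le4r$. By (3.11), each contributes at most
$$e^{s\rho-s|y-y_i|+s|x-y_i|+o(r\gamma)}\varphi(x)\le e^{s|x-y|+o(r\gamma)}\varphi(x).$$
Summing completes the proof. ∎

The next lemma shows that the transformed process is unlikely to move too fast or to skip a scale.

**Lemma 3.6.** *There are $\delta\in(0,1/4)$ and $\varepsilon,c>0$ such that, for large $r=|x|$ and $\tau=\tau_{B(x,\delta r)}$,*
$$\mathbf Q^x\big(|X_\tau-x|>r/2\big)+\mathbf Q^x\big(\tau\le\varepsilon r\kappa'(\lambda)\big)\le e^{-cr\gamma}.$$

*Proof.* Choose $b<K$, independent of $r$, with $V\ge4C_0b\lambda$ on $B(x,r/4)$. By (3.2) and Lemma 3.5, for $\mathcal B\in\mathcal F_\tau$,
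$$\mathbf Q^x(\mathcal B)\le e^{o(r\gamma)}\,\mathbf E^x\big[e^{s|X_\tau-x|-4C_0b\lambda\tau};\mathcal B\big].$$

The first event requires a jump larger than $r/4$ at time $\tau$. By the compensation formula and (3.9), the corresponding expectation is at most
$$\mathbf E^x\int_0^\tau e^{s|X_t-x|-4C_0b\lambda t}dt\ \cdot\int_{|z|>r/4}e^{s|z|}\nu(z)\,dz\le Cr^{2d}\,e^{(s-\kappa(b\lambda))\delta r-(s'-s)r/4}.$$
By (3.7) this is at most $e^{-cr\gamma}$ for small $\delta$. Fix such a $\delta$.

On the second event we have $|X_\tau-x|\ge\delta r$ and $\lambda\tau\le\varepsilon r\gamma$. Therefore
$$e^{s|X_\tau-x|}\le e^{-(s'-s)\delta r+4C_0K\varepsilon r\gamma}\;e^{s'|X_\tau-x|-4C_0K\lambda\tau}.$$
Apply (3.9) with $2K$ in place of $b$, and take $\varepsilon$ small. ∎

### 3.4. Eigenfunction estimates

*Proof of Theorem 2.1.* By (3.5), $\varphi\ge cmN$ outside a ball.

(1) Fix $n$. Choose $R$ with $V\ge2\lambda_n+1$ on $\{|x|>R\}$, and let $u(x)=\mathbf E^x[e_{V-\lambda_n}(\sigma(R))]\le1$. Optional stopping gives $|\varphi_n|\le\|\varphi_n\|_\infty u$. Put $w=N*u$. By Lemma 3.3 and (3.1), $u\le C_1mw$ on $\{|x|>R+2\}$. For $R'>R+2$ it follows that
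$$w\le C(R')N+\mathcal Kw,\qquad\text{where }\ \mathcal K\phi:=C_1N*(\mathbf 1_{\{|\cdot|>R'\}}m\phi).$$
For large $R'$ we have $\mathcal KN\le N/2$ and $\mathcal K\mathbf 1\le1/2$. Since $w$ is bounded, iteration gives $w\le2C(R')N$. Hence $|\varphi_n|\le CmN\le C\varphi$ outside a ball. Inside the ball, $|\varphi_n|\le C\varphi$ by continuity and positivity.

(2) By (3.5), the hypothesis gives $\Psi\le CN$ outside a ball. Insert $\varphi\ge cmN$ into the definition of $\Psi$. This bounds the integral defining $\Gamma(R)$ over $|y-x|>3/4$ by $CN(x)$. The same bound is immediate for the region $|y-x|\le3/4$, and for $x$ in a bounded set. ∎

*Proof of Theorem 2.2.* Let $r=|x|$ and $\delta\in(0,1)$. For some $b=b(\delta)$ and all large $r$, we have $V\ge2C_0b\lambda$ on $\{|z|>\delta r\}$. By (3.2), (3.9) and Lemma 3.5,
$$e^{-r\kappa(K\lambda)-o(r\gamma)}\le\varphi(x)\le\|\varphi\|_\infty\mathbf E^x\big[e^{-2C_0b\lambda\sigma(\delta r)}\big]\le Cr^de^{-(1-\delta)r\kappa(b\lambda)}.$$
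Concavity gives $\gamma\le\kappa(\lambda)$ and $\kappa(b\lambda)\asymp\kappa(\lambda)\asymp\kappa(K\lambda)$. This proves the first assertion.

If $f\not\equiv0$, then $\Phi$ is a power series with nonnegative coefficients, and each partial sum is $o(\Phi(u))$ as $u\uparrow s_0$. Hence $u\Phi'(u)/\Phi(u)\to\infty$, which means $\gamma=o(\kappa(\lambda))$. By (3.7), $\kappa(b\lambda)\sim\kappa(K\lambda)\sim\kappa(V(x))$. Now let $\delta\to0$. ∎

### 3.5. Intrinsic ultracontractivity

*Proof of Theorem 2.3. Lower bound.* By (3.5) and Lemmas 3.1 and 3.4, for every large $\mu$ we have, outside a ball,
$$\varphi\le CN*\varphi\le C(U_\mu N)*(W_\mu\varphi)\le C(\mu)N^{1-\mu^{-\eta}}.$$
If $T_t\mathbf 1\le C\varphi$, then (3.3) gives
$$t\sup_{B(x,\varepsilon)}V\ge(1-\mu^{-\eta})h(x)-C(\mu).$$
Let $|x|\to\infty$ and then $\mu\to\infty$.

*Upper bound.* Let $a>0$ be such that $V\ge ah$ outside a ball. It suffices to prove that $t_*\le1/a$.

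Fix $q>1$ and $\delta\in(0,a/2)$. Let $r_n$ be the least integer with $h(r_n)\ge q^n$, so that $h(r_n)=q^n+O(1)$. Put
$$\theta=\theta_n=(a-2\delta)q^n,\qquad\mu=\mu_n=\delta q^n.$$
After discarding finitely many $n$, the $r_n$ increase strictly and $V\ge\theta+\mu$ on $\{|z|>r_n-2\}$. We verify (3.4) with the larger time $\sigma=\sigma(r_n-2)$ in place of $\sigma_n$.

Let $r_n<|x|\le r_{n+1}$ and $B=B(x,1)$. Define $F(z)=\mathbf E^z[e_{V-\theta}(\sigma)\varphi(X_\sigma)]$. By Lemma 3.1, $F\le U_\mu(W_\mu\varphi)$. Lemma 3.3 applies to $F$ with the potential $V-\theta$. Together with (3.1) and Lemma 3.4, it gives
$$F(x)\le Cm(x)\,(N*F)(x)\le Cm(x)\int N(x-y)^{1-\mu^{-\eta}}W_\mu(y)\varphi(y)\,dy .$$
Where $W_\mu(y)\ne0$ we have $2\le|x-y|\le2r_{n+1}$, and so $h(x-y)\le C\mu$. Also $W_\mu\le\mu+V_-$, and $N*(V_-\varphi)\le CN\le C\Psi$. By (3.2) and (3.5),
$$\mathbf Q^x[e^{\theta\sigma}]=\frac{F(x)}{\varphi(x)}\le C\mu\exp(C\mu^{1-\eta}).$$
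Thus we may take $a_n=C(\mu_n^{-\eta}+\mu_n^{-1}\log\mu_n)$, which is summable.

Next apply Lemma 3.3 to $z\mapsto\mathbf E^z[e_{V-\theta}(\tau_B)]\le1$. With (3.1) and (3.5), this yields
$$\mathbf E^x\int_0^\sigma e_{V-\theta}(t)\,dt\le m^{V-\theta}(x)+\frac1\mu\mathbf E^x[e_{V-\theta}(\tau_B)]\le Cm(x)\le C\frac{\varphi(x)}{N(x)}\le Ce^{q^{n+1}}\varphi(x).$$
Proposition 3.2 gives $t_*\le q/(a-2\delta)$. Let $q\downarrow1$ and $\delta\downarrow0$. ∎

*Proof of Theorem 2.4.* Parts (1) and (2) follow from Steps 1–3.

*Step 1: if $I<\infty$ and $\ell<\infty$, then $t_*\le C\ell$.* Take $r_n=2^{n+n_0}$ with $n_0$ large, and use the notation of Section 3.3 with $r=r_{n+1}$. Choose $b<K$, independent of $n$, such that $V\ge2\theta_n$ on $\{|z|>r_n\}$, where $\theta_n=2C_0b\lambda$. Since $\ell<\infty$, we have $g(r)\ge cr$, so $\theta_n/n\to\infty$.

For $r_n<|x|\le r$ we have $|X_{\sigma_n}-x|\le2r$. By (3.2), Lemma 3.5, (3.9) and (3.7),
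$$\mathbf Q^x[e^{\theta_n\sigma_n}]\le e^{o(r\gamma)}\,\mathbf E^x\big[e^{s|X_{\sigma_n}-x|-\theta_n\sigma_n}\big]\le e^{2r(s-\kappa(b\lambda))+o(r\gamma)}\le e^{Cr\gamma}.$$
So we may take $a_n=Cr\kappa'(\lambda)\le C\int_{r_n}^{r_{n+1}}\kappa'(g(u))du$, which is summable. By Lemma 3.5 again,
$$\mathbf E^x\int_0^{\sigma_n}e_{V-\theta_n}(t)\,dt\le\frac1{\theta_n}\le e^{Cr\kappa(\lambda)}\varphi(x).$$
Proposition 3.2 applies with $b_n=Cr\kappa(\lambda)/\lambda$.

*Step 2: $\ell\le Ct_*$.* Suppose that $T_t\mathbf 1/\varphi$ is bounded. By (3.3) and Theorem 2.2, $r\kappa(g(r))\le Ct\,g(r)+O(1)$, with $C$ independent of $t$.

*Step 3: if $t_*<\infty$, then $I<\infty$.* Let $T_t\mathbf 1\le C\varphi$. For $u\ge t$, (3.2) gives
$$\mathbf Q^x(\sigma(R_0)>u)\le\|\varphi\|_\infty e^{-(u-t)}\frac{T_t\mathbf 1(x)}{\varphi(x)}.$$
Consequently
$$\sup_x\mathbf Q^x[\sigma(R_0)]<\infty.\tag{3.12}$$

For large $r$ we have $r\gamma\ge\sqrt r$ and $\kappa'(\lambda)\ge r^{-C}$. So we can choose $R\ge2R_0$ such that, for $r>R$, Lemma 3.6 holds and its bound is at most $\frac12\wedge\kappa'(\lambda)$. Define
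$$\Theta(z)=\int_R^{|z|\vee R}\kappa'(g(u))\,du,$$
and note that $\Theta(z)\le C|z|$. For $|x|=r>R$, Lemma 3.6 gives $\mathbf Q^x[\tau]\ge\frac\varepsilon2r\kappa'(\lambda)$, and also
$$\mathbf Q^x\big[(\Theta(x)-\Theta(X_\tau))_+\big]\le r\kappa'(g(r/2))+\Theta(x)\kappa'(\lambda)\le Cr\kappa'(\lambda)\le C\,\mathbf Q^x[\tau].\tag{3.13}$$

Starting from $x$, repeat the step "from the current position $z$, exit $B(z,\delta|z|)$" until a step ends in $\{|z|\le R\}$. All steps are completed by time $\sigma(R_0)$. There are finitely many of them, because the paths are càdlàg and each step has length at least $\delta R$. The decrements of $\Theta$ over these steps add up to $\Theta(x)$. Summing (3.13) by the strong Markov property gives
$$\Theta(x)\le C\,\mathbf Q^x[\sigma(R_0)].$$
By (3.12), $\Theta$ is bounded, so $I<\infty$.

*Step 4: proof of (3).* We show that $I<\infty$ forces $\ell=0$. Put $w(r)=g(r)/r$. If $w$ were bounded, then $I\ge\int_1^\infty\kappa'(Cr)dr=\infty$, because $s_0=\infty$. So $w$ eventually increases to infinity. For large $R<r$,
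$$\int_R^r\kappa'(g(u))\,du\ge\int_R^r\kappa'(uw(r))\,du=\frac{r\kappa(g(r))}{g(r)}-\frac{\kappa(Rw(r))}{w(r)} .$$
The last term tends to zero as $r\to\infty$, since $\kappa(\lambda)\le C\sqrt\lambda$. Thus $\ell\le\int_R^\infty\kappa'(g(u))du$ for all large $R$, and $\ell=0$. ∎

## 4. Discussion of examples

### 4.1. Verification of the assumptions

Let $A=a_0\mathrm{Id}$ and $\nu(z)=f(|z|)$, where $f$ is nonincreasing and $f(r)\asymp r^{-d-\alpha}$ near zero, with $0<\alpha<2$. Then Assumptions 2.1(2) and 2.3(1) hold. The densities $p_t$ are radially nonincreasing [W], so the resolvent kernels are bounded away from the origin. This gives Assumption 2.1(3), see [KL, Section 2.1]. Assumption 2.1(1) holds if $f>0$ and $f(r)\le Cf(r+1)$ for $r\ge1$. Write $\chi=-\log f$.

**Proposition 4.1.**

1. *Assumption 2.2 holds if $\chi$ is eventually concave and $\int_{|z|>1}|z|^\varepsilon\nu(z)dz<\infty$ for some $\varepsilon>0$. Given Assumption 2.1, it also holds if $\chi(r)=br+O(\log r)$ with $b>0$.*
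2. *Assumption 2.3 holds if $\chi$ is finite, eventually convex, and $(r\chi'(r)-\chi(r))/\log r\to\infty$.*
3. *Assumption 2.3 holds if $\chi(r)\asymp r^\beta$ at infinity with $1<\beta<\infty$, or if $f$ has bounded support, in which case we put $\beta=\infty$. Then $\kappa'(\lambda)\asymp\lambda^{-1}(\log\lambda)^{-1/\beta}$ at infinity.*
4. *If $\chi$ is eventually a logarithmico-exponential function in Hardy's sense, then Assumptions 2.1–2.2 hold or Assumption 2.3 holds.*

*Proof.* (1) In both cases $N^{1-\varepsilon}$ is integrable for small $\varepsilon$, so $H\asymp h$. In the second case $N*N(x)\le C(1+|x|)^Ce^{-b|x|}$, which suffices.

In the first case, after a bounded change we may take $h$ concave and nondecreasing on $[0,\infty)$. Let $r=|x|$, $b=h'(r/2)$ and $M=1+rb$, so that $M\le Ch(r)$. By symmetry, it suffices to integrate $N(y)N(x-y)$ over $|y|\le|x-y|$. The part $|y|\ge r$ contributes at most $CN(r)$. For $|y|<r$, put $u=|y|\wedge(r/2)$. Then $|x-y|\ge r-u$, and concavity gives
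$$h(x-y)\ge h(r)-bu,\qquad h(y)\ge h(u/M)+bu-1 .$$
Thus $N(y)N(x-y)\le eN(r)N(|y|/2M)$. Integrating gives $N*N\le Ch^dN$.

(2) Change $\chi$ on a bounded interval so that it is convex and nondecreasing on $[0,\infty)$. Let $Z(s)=\int e^{sz_1-\chi(|z|)}dz$ and $s_0=\lim\chi'$. If $s_0<\infty$, then $s_0r-\chi(r)\ge r\chi'(r)-\chi(r)\to\infty$. Hence in all cases $e^{-Cs}Z^{(i)}(s)\to\infty$ as $s\uparrow s_0$, for every $C$ and $i=0,1,2$. It follows that $\Phi^{(i)}\sim Z^{(i)}$.

The integrand of $Z$ is log-concave. For log-concave probability measures, $\mathbf Ez_1^2\le C(\mathbf E|z_1|)^2$ with an absolute constant, by Borell's lemma [Bo]. Hence $\Phi\Phi''\le C(\Phi')^2$ near $s_0$, which gives $\kappa'(\lambda)\le C\kappa'(2\lambda)$.

Next let $u(r)=\chi(r)-sr$. Integrating over the unit ball centred at $(r-1)e_1$ gives $u(r)\ge-C\log Z$ for $r\ge1$. At $\rho=Z^\varepsilon$, for any fixed $M$ and $s$ close to $s_0$,
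$$\rho u'(\rho)=\rho\chi'(\rho)-\chi(\rho)+u(\rho)\ge M\log Z .$$
By convexity, $u(r)\ge(M(r/\rho-1)-C)\log Z$ for $r\ge\rho$. For large $M$ this gives $\int_{|z|>2\rho}|z|e^{-u(|z|)}dz\le1$. Thus $Z'\le2Z^{1+\varepsilon}+1$ near $s_0$, for every $\varepsilon>0$, which is the remaining condition.

(3) Now let $Z(s)=\int_{|z|>\rho}e^{sz_1}f(|z|)dz$ with $\rho$ small, so that $\Phi\sim Z$ and $\Phi'\sim Z'$. The function $\log Z$ is convex and comparable to $s^{\beta'}$, where $1/\beta+1/\beta'=1$. By convexity its derivative is comparable to $s^{\beta'-1}\asymp(\log Z)^{1/\beta}$.

(4) Such functions form a field closed under differentiation, and each is eventually monotone [Ha]. If $r\chi'$ is bounded, then $N(r/2)\le CN(r)$ and the DJP holds. Otherwise all moments of $\nu$ at infinity are finite, and $\chi$ is eventually concave or convex. The concave case is (1). In the convex case either (2) applies or $(\chi/r)'=O(r^{-2}\log r)$. The latter gives $\chi=br+O(\log r)$ with $b>0$ and $\chi'\le b$, so (1) applies. ∎

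Irregularly oscillating profiles may belong to neither class. We do not characterize IUC for them.

### 4.2. Ground state decay and ultracontractivity in specific cases

**Example 4.1 (Exponential tails).** Let Assumption 2.1 hold with $\nu(x)\asymp e^{-b|x|}|x|^{-\delta}$ at infinity, where $b>0$ and $\delta\in\mathbf R$. Assumption 2.2 holds for every $\delta$. By Theorem 2.3, $V(x)\sim a|x|$ gives $t_*=b/a$.

Under Assumption 2.4, we claim that
$$\varphi_0\asymp\nu/V\ \text{ at infinity}\iff\int_1^\infty\frac{r^{(d-1)/2-\delta}}{g(r)}\,dr<\infty.\tag{4.1}$$
In polar coordinates, the right-hand condition says that $\int e^{by_1}N(y)g(|y|)^{-1}dy<\infty$. This follows from $\Gamma(R)<\infty$ by Fatou's lemma along $x=re_1$. Conversely, if $|y|\le|x-y|$ then $N(x-y)\le CN(x)(1+e^{by\cdot x/|x|})$. Substituting $x-y$ for $y$ in the complementary region, we find
$$\Gamma(R)\le C\int\frac{(1+e^{by_1})N(y)}{g(R\vee|y|)}\,dy\longrightarrow0 .$$
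Theorem 2.1 now gives (4.1).

The same use of Fatou's lemma shows that the DJP fails for $\delta\le(d+1)/2$. The variance gamma process, excluded in [KL, Example 4.7], has $\delta=(d+1)/2$. For it, the condition in (4.1) reads $\int^\infty dr/(rg(r))<\infty$.

For $\delta=0$ and $V=|x|^\vartheta$, the estimate $\varphi_0\asymp\nu/V$ is stated for all $\vartheta>1$ in the arXiv version of [CW2, Example 1.2]. This agrees with (4.1) when $d=1$. For $d\ge2$, (4.1) shows that the correct range is $\vartheta>(d+1)/2$. The proof of the upper bound there invokes the DJP, which this density lacks.

**Example 4.2 (Superexponential and truncated tails).** Let
$$\nu(x)\asymp|x|^{-d-\alpha}\mathbf 1_{\{|x|\le1\}}+e^{-|x|^\beta}\mathbf 1_{\{|x|>1\}},\qquad1<\beta\le\infty .$$
Let Assumption 2.4 hold with $g(r)/r$ eventually monotone. By Theorem 2.4 and Proposition 4.1(3),
$$\mathrm{IUC}\iff\mathrm{AIUC}\iff\int^\infty\frac{dr}{g(r)(\log g(r))^{1/\beta}}<\infty .$$
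For $V\asymp|x|\log^\theta|x|$ the condition is $\theta>1-1/\beta$, compared with the sufficient condition $\theta>2$ of [CW1].

Laplace's method gives $\kappa(\lambda)\sim c_\beta(\log\lambda)^{1-1/\beta}$, with $c_\beta=\beta(\beta-1)^{1/\beta-1}$ and $c_\infty=1$. By Theorem 2.2,
$$-\log\varphi_0(x)\sim c_\beta\,|x|\,(\log V(x))^{1-1/\beta}.$$
For $V=|x|^\vartheta$ with $\vartheta>1$, [CW1] obtains this for $\beta=\infty$, and up to unspecified constants for $\beta<\infty$.

At $\theta=1-1/\beta$ we have $-\log\varphi_0\asymp V$, and yet AIUC fails. So the comparison of $e^{-tV}$ with $\varphi_0$, which decides AIUC under the DJP, does not decide it for light tails.

**Example 4.3 (Brownian motion).** Here $\kappa(\lambda)=c\sqrt\lambda$, and $I<\infty$ implies $\ell=0$ by monotonicity of $g$. Theorem 2.4 reduces to the known test $\int^\infty g(r)^{-1/2}dr<\infty$ of [AT].
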